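\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\p{\partial}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\M{\mathcal M}
\def\L{\mathcal L}
\def\m{\mathfrak m}
\def\sh{\sinh^{-2}}
\def\sp#1{\langle #1\rangle}
\begin{document}
\title[Integrable quantum systems of classical type]
{Integrable quantum systems of classical type without conditions at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the Schr\"odinger operators commuting with an operator whose
principal symbol is $\sum\xi_j^4$, up to a quadratic term in the potential,
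which in general cannot be omitted. Nothing is assumed about symmetry,
singularities or behavior at infinity. We deduce Oshima's conjecture on
integrable systems of type $B_n$ for $n=2$, and for every $n$ when the
integrals are self-adjoint.
\end{abstract}
\maketitle

\section{Introduction}
Let $R(x)$ be holomorphic near a point of $\C^n$, $n\ge2$, and put
$\p_j=\p/\p x_j$. The Schr\"odinger operator
\begin{equation}
 P=\sum_{j=1}^n\p_j^2+R(x)
\end{equation}
is {\it completely integrable of type $B_n$\/} if it lies in a commutative
algebra $\C[P_1,\dots,P_n]$ of differential operators with
\begin{equation}\label{eq:CI}
 P_k=\sum_{j=1}^n\p_j^{2k}+Q_k,\qquad \ord Q_k<2k.
\end{equation}
Examples are the Calogero-Moser and Inozemtsev systems and the Toda chains
with boundary terms (cf.~\cite{OP}, \cite{I}, \cite{O3}).

The Weyl group invariant systems are determined in \cite{OS}, \cite{OO} and
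\cite{O1}, and systems with sufficiently many singularities in \cite{Oc},
\cite{Ta} and \cite{Wa}. Oshima \cite{O2} classifies the operators $P$
commuting with some $P_2$ when $R$ is a sum of functions of the $x_i\pm x_j$
and $x_k$ and is meromorphic at $t=0$ in the coordinates
$t_j=e^{x_{j+1}-x_j}$, $t_n=e^{-x_n}$. In \cite{O3} he constructs the
integrals for a list of elliptic potentials and their limits, and he
conjectures that every completely integrable potential of type $B_n$ is a
direct sum of these and of functions of one variable. The conjecture is known
under additional conditions on symmetry, singularities or periodicity,
reviewed in \cite[\S9]{O3}. We know of no later progress on it.

We remove both hypotheses of \cite{O2}. Our main result,
Theorem~\ref{thm:main} in \S\ref{sec:Bn}, says that if $P$ commutes with a
single operator $P_2$ as in \eqref{eq:CI}, then $R$ is a direct sum of the
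conjectured form plus a polynomial of degree at most two. This polynomial
involves only variables in which the rest of $R$ is a sum of inverse squares.
It is not needed for $n=2$ (Theorem~\ref{thm:B2}), and it cannot be omitted
for any $n\ge3$ (Example~\ref{ex}).

In \S\ref{sec:CI} we use the other integrals to remove the polynomial. This
proves the conjecture for every $n$ provided that
\begin{equation}\label{eq:sa}
 \ord Q_k\le 2k-2\qquad(k=1,\dots,n),
\end{equation}
which holds when the $P_k$ are formally self-adjoint. Without \eqref{eq:sa}
and for $n\ge3$, we prove the conjecture only up to the quadratic polynomial.

In \S\ref{sec:four} we attach a linear differential equation to each root.
Its consequence for poles extends arguments of \cite{Oc} and \cite{Ta}. The
pairwise form of $R$ and its meromorphic continuation are obtained in
\cite{Wa} from \eqref{eq:CI}. In \S\ref{sec:A2} we solve a weakened form of
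the three-body functional equation of \cite{BP} and \cite{BB}, by an argument
in the style of Wiman and Valiron. In \S\ref{sec:B2} we treat $n=2$. There the
functional equation turns out to be the one which Koenigs \cite{Ko} studied
for surfaces with several quadratic integrals (cf.~\cite{KKM}), so that
Theorem~\ref{thm:B2} is in substance due to him. We give a self-contained
proof.

\section{Commuting operators of order four}\label{sec:four}
Let $\Sigma=\{\pm e_i\pm e_j,\ \pm e_k\}$ be the root system of type $B_n$,
$\Sigma^+$ a positive system and $W$ the Weyl group. We use Weyl symbols, with
$\xi_j$ standing for $\p_j$. We identify a quadratic form
$a(x,\xi)=\sum a_{ij}(x)\xi_i\xi_j$ with its symmetric matrix and put
$a\,dR=\sum a_{ij}\p_jR\,dx_i$. Put $F=\sum\xi_j^4$ and
$\sigma_\alpha=\alpha\cdot\nabla F/(2\alpha\cdot\xi)$, so that
\[
 \sigma_{e_i}=2\xi_i^2,\qquad
 \sigma_{e_i\pm e_j}=2(\xi_i^2\mp\xi_i\xi_j+\xi_j^2).
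\]

\begin{lem}\label{lem:eq}
$P$ commutes with an operator with principal symbol $F$ if and only if there
is a quadratic form $a$ such that
\begin{gather}
 (\xi\cdot\nabla_x)a=2\textstyle\sum\xi_j^3\,\p_jR,\label{eq:1}\\
 d(a\,dR)=0.\label{eq:2}
\end{gather}
The same equations say that $F+a+c(x)$ Poisson commutes with
$\xi\cdot\xi+R$ for some $c$. They imply
\begin{equation}\label{eq:form}
 R=\sum_{\alpha\in\Sigma^+}u_\alpha(\alpha\cdot x)+\sum_{i<j<k}C_{ijk}x_ix_jx_k,
 \qquad a=\sum_{\alpha\in\Sigma^+}u_\alpha(\alpha\cdot x)\sigma_\alpha+K,
\end{equation}
where the $C_{ijk}$ are constants and $K$ is polynomial in $x$.
\end{lem}
\begin{proof}
For distinct $i,j,k$, equation \eqref{eq:1} reads
\begin{equation}\label{eq:comp}
 \p_ia_{ii}=2\p_iR,\quad \p_ja_{ii}=-2\p_ia_{ij},\quad
 \p_ia_{jk}+\p_ja_{ki}+\p_ka_{ij}=0.
\end{equation}
The first two equations give $\p_i^2a_{ij}=\p_j^2a_{ij}=-\p_i\p_jR$ and
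$\p_i\p_ja_{ik}=\p_i\p_ka_{ij}$. Hence $\p_i\p_j(\p_i^2-\p_j^2)R=0$.
Applying $\p_i\p_j^2$ to the third equation gives $\p_i^2\p_j\p_kR=0$.
Applying $\p_i^2\p_l$ with a fourth index $l$ gives
$\p_i^3\p_la_{jk}=2\p_i\p_j\p_k\p_lR$, and the cyclic sum over $j,k,l$ shows
that this vanishes. So $R$ has the stated form.

The pair $(u_\alpha,u_\alpha\sigma_\alpha)$ satisfies \eqref{eq:1}. A cubic
form $R=\frac13\sum T_{ijk}x_ix_jx_k$ with symmetric $T$ satisfies it with
\begin{equation}\label{eq:cub}
 a=2XZ-X^2T(x)-T(x)X^2+\tfrac23T(x^3).
\end{equation}
Here $T(x)_{ij}=\sum_kT_{ijk}x_k$, $x^3=(x_k^3)$, $w=T(x)x$, $X=\diag(x)$ and
$Z=\diag(w)$. The solutions of \eqref{eq:1} with $R=0$ are the Killing tensors
of flat space, which have degree at most two in $x$. This gives the form of $a$.

Passing to the self-adjoint part, we may assume that the commuting operator
has symbol $F+a+c$. Its commutator with $P$ has symbol
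\[
 2(\xi\cdot\nabla_x)(a+c)-\nabla R\cdot\nabla_\xi(F+a)-\textstyle\sum\xi_j\p_j^3R .
\]
Without the last sum this is the Poisson bracket. The cubic part in $\xi$ is
\eqref{eq:1}. Since $\sum\p_j^3R\,dx_j$ is then closed, the linear part can be
solved for $c$ exactly when \eqref{eq:2} holds.
\end{proof}

We call a pair $(R,a)$ satisfying \eqref{eq:1} and \eqref{eq:2} a
{\it solution}. Put $u_{-\alpha}(t)=u_\alpha(-t)$, $v_i=u_{e_i}$ and
$D_{ij}=u_{e_i-e_j}(x_i-x_j)-u_{e_i+e_j}(x_i+x_j)$.

\begin{rem}\label{rem:sep}
Suppose that $\sum_{\alpha\in\Sigma^+}\phi_\alpha$ is a polynomial, where each
$\phi_\alpha$ is a finite sum of polynomials times functions of
$\alpha\cdot x$. Then each $\phi_\alpha$ is a polynomial. Indeed, the other
terms are killed by high derivatives along vectors not orthogonal to $\alpha$.
In particular $R$ determines each $u_\alpha$ up to a polynomial.
\end{rem}

For a function $u$ of one variable put
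\begin{equation}\label{eq:M}
 \M_ub=u''b+3u'b'+2ub'',\qquad\text{so that}\quad
 \M_ub=\bigl(b^{-1}(ub^2)'\bigr)'\ \text{ for scalar }b.
\end{equation}
The primes denote derivatives in the variable of $u$. We have
\begin{equation}\label{eq:ind}
 \M_{y^j}y^k=(2k+j)(k+j-1)y^{j+k-2},\qquad
 \M_{e^{\mu y}}e^{\nu y}=(2\nu+\mu)(\nu+\mu)e^{(\mu+\nu)y}.
\end{equation}
Substitution of \eqref{eq:form} gives
\begin{equation}\label{eq:exp}
 d(a\,dR)=\sum_{i<j}(\M_{v_i}D_{ij}-\M_{v_j}D_{ij})\,dx_i\wedge dx_j
 +\sum d\Theta\wedge d(\epsilon\cdot x)+\Omega .
\end{equation}
The second sum runs over the subsystems of type $A_2$. For the one containing
$e_1-e_2$, $e_2-e_3$, $e_3-e_1$, with corresponding functions $f,g,h$, we have
$\epsilon=e_1+e_2+e_3$ and
\[
 \Theta=f(g'-h')+g(h'-f')+h(f'-g').
\]
The other terms are its images under $W$. The form $\Omega$ collects the terms
containing $K$ or some $C_{ijk}$, and its coefficients are sums
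$\sum\phi_\alpha$ as in Remark~\ref{rem:sep}.

Fix a root $\alpha$. Take orthonormal coordinates $(y,z)$, with $y$
proportional to $\alpha\cdot x$, and dual coordinates $(\eta,\zeta)$. For
$\alpha=e_1$ we use $z=(x_2,\dots,x_n)$, and for $\alpha=e_1-e_2$ we use
$z=((x_1+x_2)/\sqrt2,x_3,\dots,x_n)$. Write
\[
 a=A\eta^2+2\eta\,b\cdot\zeta+\zeta\cdot B\zeta,\qquad
 F=\kappa\eta^4+\eta^2\,\zeta\cdot G\zeta+\textstyle\sum F_l\zeta_l^4 .
\]
Here $(\kappa,G)=(1,0)$ for a short root and
$(\kappa,G)=(\frac12,\diag(3,0,\dots,0))$ for a long root. In both cases
$\Lambda=G-2\kappa$ is invertible. The vector $b=b^\alpha$ involves only $K$
and the $u_\beta$ with $\beta\cdot\alpha\ne0$, $\beta\ne\pm\alpha$. Let
$\nabla$ be the gradient in $z$ and put $Sb=\nabla b+{}^t\nabla b$. Then
\eqref{eq:1} gives
\begin{equation}\label{eq:yz}
 A_y=2\kappa R_y,\quad \nabla A+2b_y=G\nabla R,\quad B_y+Sb=R_yG,\quad
 \p_{z_l}B_{ll}=2F_l\p_{z_l}R,
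\end{equation}
and therefore
\begin{equation}\label{eq:wave}
 \nabla R_y=2\Lambda^{-1}b_{yy},\qquad \p_{z_l}^2b_l=c_l\,\p_y^2b_l
 \quad\text{with }c_l\in\{1,2\}.
\end{equation}
The mixed part of \eqref{eq:2} is
$\p_y(R_yb+B\nabla R)=\nabla(AR_y+b\cdot\nabla R)$, that is,
\begin{equation}\label{eq:key0}
 R_{yy}b+3R_yb_y+2(B-A)\Lambda^{-1}b_{yy}=\nabla(b\cdot\nabla R)+(Sb)\nabla R .
\end{equation}
Regard $u=u_\alpha$ as a function of $y$. It contributes $u\Lambda$ to $B-A$,
so
\begin{equation}\label{eq:key}
 \M_ub=\L b .
\end{equation}
Here $\L$ is a linear differential operator whose coefficients are linear in
$R-u$, $a-u\sigma_\alpha$ and their derivatives.

We call $\alpha$ {\it free\/} if $b^\alpha=0$. A function of one variable
$x_i$, or a function $f(x_i-x_j)+g(x_i+x_j)$, is a {\it trivial potential}.

\begin{lem}\label{lem:split}
{\rm i)} If $\alpha$ is free, then $R$ is the sum of a trivial potential in
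the variables occurring in $\alpha$ and a function of the other variables.
Moreover $(R+f(y),a+f(y)\sigma_\alpha)$ is a solution for every $f$.

{\rm ii)} Let $I\subset\{1,\dots,n\}$. Suppose that $R=R'+R''$, where $R'$
depends only on $x_I=(x_i)_{i\in I}$ and $R''$ only on the other variables.
Suppose also that $\sum_{i\in I}a_{li}\p_iR=0$ for $l\notin I$. Then $R''$ and
$(a_{kl})_{k,l\notin I}$ form a solution for fixed $x_I$. If $a_{il}=0$ for
all $i\in I$ and $l\notin I$, the hypotheses hold for both $I$ and its
complement.
\end{lem}
\begin{proof}
i) We have $\nabla R_y=0$, and $G\nabla R=\nabla A$ is a gradient. This gives
the form of $R$. Equation \eqref{eq:key0} holds for every $f$, and the other
components of \eqref{eq:2} change by $f$ times the curl of $G\nabla R$, which
is zero. Claim ii) follows from \eqref{eq:2} and $\p_i^2a_{il}=-\p_i\p_lR$.
\end{proof}

A quotient of exponential polynomials will be called {\it tame}.

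\begin{lem}\label{lem:mero}
Suppose that $u_\alpha$ is a polynomial whenever $\alpha$ is free. Then every
$u_\alpha$ is meromorphic on $\C$. If the $u_\beta$ with
$\beta\cdot\alpha\neq0$, $\beta\ne\pm\alpha$ are rational (resp.\ exponential
polynomials), then $u_\alpha$ is rational (resp.\ tame).
\end{lem}
\begin{proof}
Let all the functions be meromorphic for $|t|<r$, and let $\alpha$ not be
free. Restrict \eqref{eq:key} to the line
$x=x^0+t\alpha/(\alpha\cdot\alpha)$, with small generic $x^0\perp\alpha$, and
choose $b_l\ne0$. By \eqref{eq:M},
\begin{equation}\label{eq:quad}
 u_\alpha=b_l^{-2}\int b_l\int(\L b)_l .
\end{equation}
For long $\alpha$, the arguments of the other $u_\beta$ are
$\beta\cdot x^0+ct$ with $|c|\le\frac12$. Given a polygonal path in $|t|<2r$,
we can choose $x^0$ so that these arguments avoid the poles along it. So
$u_\alpha$ continues meromorphically along every such path, hence to the disc
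$|t|<2r$. For short $\alpha$ only long roots have $c\ne0$, and $|c|=1$, so the
same conclusion follows. Repeating this proves the first claim. The second
follows from \eqref{eq:quad}, because a meromorphic function with rational
derivative is rational.
\end{proof}

\begin{lem}\label{lem:pole}
Under the same assumption, every pole of $u_\alpha$ is double and has no
residue, and $(R,a)$ is invariant under the reflection in the corresponding
hyperplane.
\end{lem}
\begin{proof}
Let $u\sim cy^j$ with $j<0$, and let $b=y^k\beta(z)+\cdots$ with $\beta\ne0$.
The wave equations \eqref{eq:wave} show that $k\le1$. Since $\L b$ is regular
at generic points of $y=0$, \eqref{eq:ind} forces $k=1$ and $j=-2$. By
\eqref{eq:wave}, $b$ is then odd in $y$ and $\nabla R$ is even. So the odd
part $\rho$ of $R$ depends only on $y$. By \eqref{eq:yz}, $A-2\kappa R$ and
$B-RG$ are even. The even part of \eqref{eq:key0} is therefore $\M_\rho b=0$.
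As $\M_{y^j}y\ne0$ for odd $j$, we get $\rho=0$.
\end{proof}

We write $\wp_\Gamma$ for the Weierstrass function of a discrete group
$\Gamma\subset\C$. It is $t^{-2}$ if $\Gamma=0$, and $\sh t$ up to a constant
if $\Gamma=\pi i\Z$. By Lemma~\ref{lem:pole}, the principal parts of
$u_\alpha$ are preserved by the reflection in each of its poles. Hence
$u_\alpha$ is the sum of a finite linear combination of translates of some
$\wp_\Gamma$ and an entire function, its {\it entire part}.

All rays below have a generic direction. On such a ray a nonzero tame function
has an expansion $\sum r_\mu(y)e^{\mu y}$ with rational $r_\mu$, which can be
differentiated termwise, and a leading term $cy^je^{\mu y}$. If $b\ne0$ is
built from tame functions, then $b\sim y^ke^{\nu y}\beta(z)$ locally uniformly
in $z$, and all derivatives of $b$ are $O(|y^ke^{\nu y}|)$.

\begin{lem}\label{lem:grow}
Let $u\sim cy^je^{\mu y}$ and $b\sim y^ke^{\nu y}\beta(z)$ on a ray.

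{\rm i)} If $u$ grows exponentially and $\M_ub=O(e^{-\varepsilon|y|}|ub|)$ for
some $\varepsilon>0$, then $\nu=-\mu$ or $\nu=-\mu/2$. In the second case
$j=-2k$.

{\rm ii)} If $\mu=0$, $j\ge3$ and $\M_ub=O(|b|)$, then $\nu=0$, and $k=-j/2$
or $k=1-j$.
\end{lem}
\begin{proof}
Compare leading terms using \eqref{eq:ind}. If $\nu=-\mu/2$ and $j+2k\ne0$,
then \eqref{eq:M} shows that $\M_ub$ has the exact order $|ub/y|$.
\end{proof}

\section{Type $A_2$}\label{sec:A2}
In this section we study the functions $f,g,h$ of a subsystem of type $A_2$.
We may take their arguments to be $x=x_1-x_2$, $y=x_2-x_3$ and $z=x_3-x_1$.

Apply to the coefficient of $dx_1\wedge dx_2$ in \eqref{eq:exp} a high power
of $\p_1\p_2\p_3$ and the derivatives along $(-1,1,1)$, $(1,-1,1)$ and
$(1,1,-1)$. Only our $\Theta$ survives, and on it these three derivatives are
$-2\p_1$, $-2\p_2$ and $-2\p_3$. So $\p_1-\p_2$ kills
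$(\p_1\p_2\p_3)^N\Theta$ for large $N$. The same holds for $\p_2-\p_3$ and
$\p_1+\p_2+\p_3$. Hence, for all large $N$,
\begin{equation}\label{eq:A2}
 -(\p_1\p_2\p_3)^N\Theta=\sum_{\rm cyclic}(\p_x-\p_y)^{N+1}f^{(N)}(x)g^{(N)}(y)=0
 \qquad(x+y+z=0).
\end{equation}

\begin{prop}\label{prop:A2}
Under the assumption of Lemma~\ref{lem:mero}, suppose that at least two of
$f,g,h$ are not polynomials. Then one of the following holds.

{\rm i)} All three have poles, and their entire parts are polynomials.

{\rm ii)} There is $\mu\ne0$ such that each of them has the form
$\pi(t)e^{\mu t}+\tilde\pi(t)$ with polynomials $\pi$ and $\tilde\pi$.
\end{prop}
\begin{proof}
If the entire parts are polynomials, then two of the functions have poles, and
so has the third by Lemma~\ref{lem:pole}. Suppose therefore that some entire
part is transcendental. Take $M=N+1$ even, replace $f,g,h$ by their $N$-th
derivatives, and put $H=h(-x-y)$. Then \eqref{eq:A2} is symmetric in the three
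functions and reads
\begin{equation}\label{eq:E}
 \p_x^M\bigl(f(x)H\bigr)+\p_y^M\bigl(g(y)H\bigr)+(\p_x-\p_y)^Mf(x)g(y)=0 .
\end{equation}
We may assume that $0$ is not a pole of $f$, $g$ or $h$.

{\bf Step 1}: Two of the functions are exponential polynomials.\newline
Let $\m=\m(r)$ be the maximum modulus of the three entire parts on $|t|\le r$.
Put $\delta=(\log\m)^{-2}$ and $L=r/\delta$, so that $L^C=o(\m)$ for every
$C$. There are arbitrarily large $r$ with $\m(r+\delta)\le e\,\m(r)$. This is
Borel's lemma: otherwise, iterating $r\mapsto r+\delta$ would make $\m$
unbounded on a bounded interval. We let $r\to\infty$ through such values, and
we may assume that the maximum is attained by the entire part of $f$. The
exponents $C$ below are independent of $r$.

By Cauchy's inequalities, each derivative of the entire parts is $O(L^C\m)$ on
$|t|\le r+\delta/2$. Moving a point of maximum modulus by at most $\delta/20$,
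we find $x_r$ with $|f(x_r)|\ge\m/3$ whose distance from the poles of $f(x)$
and $h(-x)$ is at least a fixed multiple of $\delta$. Join $0$ to $x_r$ inside
that disc by a path of length $O(r)$ keeping such a distance from the poles.
Differentiating \eqref{eq:E} in $y$ at $y=0$, we get
$\p_x^M\bigl(f(x)h^{(j)}(-x)\bigr)=O(L^C\m)$ on the path, for each $j$.
Integrating $M$ times and dividing by $f(x_r)$, we obtain
\[
 h^{(j)}(-x_r)=O(L^C)\qquad\text{for each }j.
\]

Put $B_l(\tau)=\sum_j\binom Mj f^{(j+l)}(x_r)\tau^{M-j}/f(x_r)$. Its
coefficients are $O(L^C)$, and $B_0$ is monic. Write $\approx0$ if each Taylor
coefficient at $y=0$ is $O(L^C/\m)$. Divide \eqref{eq:E} and its image under
$\p_x-\p_y$ by $f(x_r)$. At $x=x_r$ this gives, with $\p=\p_y$,
\[
 B_0(\p)H+B_0(-\p)g\approx0,\qquad
 B_1(\p)H+\bigl(B_1(-\p)-\p B_0(-\p)\bigr)g\approx0 .
\]
Eliminating $H$, we get
\[
 \bigl(\p B_0(\p)B_0(-\p)+B_1(\p)B_0(-\p)-B_0(\p)B_1(-\p)\bigr)g\approx0 .
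\]
This operator is monic of order $2M+1$. If $g,g',\dots,g^{(2M+1)}$ were
linearly independent, finitely many Taylor coefficients would force all its
coefficients to tend to $0$. So $g$ is an exponential polynomial, and by
symmetry so is $h$.

{\bf Step 2}: $f$ is an exponential polynomial.\newline
Let $\mathcal G$ and $\mathcal H$ be the sets of exponents of $g$ and $h$.
Increasing $N$, we may assume that they do not contain $0$. They are not both
empty. Take $\mu\in\mathcal G\cup(-\mathcal H)$ of maximal modulus. If
$\mu\in\mathcal G\cap(-\mathcal H)$, then $e^{2\mu y}$ occurs in the middle
term of \eqref{eq:E} and nowhere else, which is impossible. Otherwise the
terms with $e^{\mu y}$ show that $(\p_x-\mu)^Mf$ or $(\p_x+\mu)^Mf$ is an
exponential polynomial.

{\bf Step 3}: The exponents coincide.\newline
Let $\mathcal F$ be the set of exponents of $f$. Again we may assume
$0\notin\mathcal F$. For $\mu\in\mathcal F$ and $\nu\in\mathcal G$ with
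$\mu\ne\nu$, the exponential $e^{\mu x+\nu y}$ occurs in the last term of
\eqref{eq:E}. It can cancel only if
\[
 \nu-\mu\in\mathcal G,\ -\mu\in\mathcal H\qquad\text{or}\qquad
 \mu-\nu\in\mathcal F,\ -\nu\in\mathcal H .
\]
Order $\C$ lexicographically. Taking $\mu$ and $\nu$ extremal, we see that
$\mathcal F$ and $\mathcal G$ contain no elements of opposite signs. The same
holds for the other pairs, and two of the sets are nonempty. So all exponents
have the same sign, no cancellation is possible, and all exponents are equal.
\end{proof}

\begin{lem}\label{lem:hom}
Let $(R,a)$ be a solution which is a homogeneous polynomial of degree $m\ge3$
in $x$. Then $R=\sum_{\alpha\in\Psi}\gamma_\alpha(\alpha\cdot x)^m$ and
$a=\sum_{\alpha\in\Psi}\gamma_\alpha(\alpha\cdot x)^m\sigma_\alpha$, where the
roots in $\Psi$ are mutually orthogonal.
\end{lem}
\begin{proof}
There is no nonzero Killing tensor of degree $m$, so $R$ determines $a$. We
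show below that $C_{ijk}=0$ and that for each $i$ there is at most one
$j\ne i$ with $\p_i\p_jR\ne0$. Then $K=0$, every $\Theta$ vanishes, and
\eqref{eq:exp} gives $\M_{v_i}D_{ij}=\M_{v_j}D_{ij}$. By
Lemma~\ref{lem:grow}~ii), $D_{ij}\ne0$ implies $v_i=v_j=0$, which proves the
lemma.

{\bf Case 1}: $m\ge4$.\newline
Here $u_\alpha=\gamma_\alpha t^m$ and $\Omega=0$. In the derivation of
\eqref{eq:A2} a single $\p_3$ now suffices in place of the high power. So
$\p_1\p_2\p_3\Theta$ is killed by $\p_3(\p_1-\p_2)$, $\p_1(\p_2-\p_3)$ and
$\p_1+\p_2+\p_3$. The ideal generated by these operators contains all cubic
forms, while $\p_1\p_2\p_3\Theta$ has degree $2m-4\ge4$. Hence \eqref{eq:A2}
holds with $N=1$. At $z=0$ only $(\p_x-\p_y)^2f'(x)g'(y)$ remains, and it is
nonzero unless $f=0$ or $g=0$. By symmetry at most one of $f,g,h$ is nonzero.

{\bf Case 2}: $m=3$.\newline
By \eqref{eq:cub}, equation \eqref{eq:2} becomes
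\[
 5[XZ,T(x)]-[X^2,\tfrac32T(w)+T(x)^2]+\tfrac23[T(x^3),T(x)]=0 .
\]
Put $r_i=T_{iii}$, $t_{ij}=T_{iij}$ and $(ij|kl)=\sum_sT_{ijs}T_{kls}$. For
distinct $i,j,k$ put $c=T_{ijk}$, $y_i=(ij|ik)$ and $z_i=(ii|jk)$. In the
$(i,j)$ entry, the coefficients of $x_ix_k^3$, $x_ix_jx_k^2$, $x_i^2x_k^2$,
$x_i^3x_k$, $x_i^4$ and $x_i^3x_j$ give
\begin{align*}
 &\text{(a)}\ 15t_{ki}c=2(z_i-y_i),&&\text{(b)}\ t_{ki}t_{ji}=t_{kj}t_{ij},\\
 &\text{(c)}\ 10(2t_{ik}c+t_{ki}t_{ij})=3z_k+2y_k,
 &&\text{(d)}\ 15(r_ic+2t_{ik}t_{ij})=14y_i+z_i,\\
 &\text{(e)}\ 2r_it_{ij}=(ii|ij),
 &&\text{(f)}\ 15(r_it_{ji}+t_{ij}^2)=14(ij|ij)+(ii|jj).
\end{align*}
The terms linear in $x_i$ and free of $x_j$ show that

\quad(g) the restriction of $w_iT(x)_{ij}$ to $x_i=x_j=0$ is a linear
combination of the $x_s^3$.

Suppose $c=T_{123}\ne0$. By (a) and (b), after changes of sign, the $t_{ij}$
with $i,j\le3$ have a common value $\tau$. Then (a), (c) and (d) give
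\begin{equation}\label{eq:y}
 y_1=2\tau^2-\tfrac12\tau c,\qquad r_1=r_2=r_3=0 .
\end{equation}
For $s>3$, the coefficient of $x_3^2x_s$ in (g) gives
$\tau T_{12s}+2cT_{13s}=0$, and likewise for all permutations of $1,2,3$. So
$T_{12s}=T_{13s}=T_{23s}=:c_s$ and $(\tau+2c)c_s=0$. By definition,
$y_1=\tau^2+2\tau c+\sum c_s^2$.

If $c_s\ne0$ for some $s$, then $\tau=-2c$, and $t_{s1}=t_{21}=\tau$ by (a).
The coefficient of $x_3x_s^2$ in (g) gives $c_s^2=c^2$. A diagonal cubic
involving three or more variables is irreducible, so there is only one such
$s$. Thus $y_1=c^2$, while \eqref{eq:y} gives $y_1=9c^2$.

If all $c_s$ vanish, then \eqref{eq:y} gives $\tau(2\tau-5c)=0$ and (e) gives
$\tau(\tau+c)=0$, so $\tau=0$. Now (f) reads
$14c^2+\sum_{s>3}t_{1s}t_{2s}=0$, while $t_{1s}t_{2s}=t_{12}t_{s2}=0$ by (b).

Both cases are contradictory, so $T_{ijk}=0$ for distinct indices. Then
$y_i=t_{ij}t_{ik}$ by definition, and $y_i=z_i=2t_{ij}t_{ik}$ by (a) and (d).
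Hence $t_{ij}t_{ik}=0$. Now (c) gives $t_{ki}t_{ij}=0$, and (b) gives
$(t_{ki}t_{ji})^2=t_{ki}t_{kj}t_{ji}t_{ij}=0$.
\end{proof}

\section{Type $B_2$}\label{sec:B2}
In this section $n=2$ and $(x,y)=(x_1,x_2)$. By \eqref{eq:comp} we can write
\[
 a_{12}=D=u^-(x-y)-u^+(x+y),\qquad \tfrac12(a_{11}-a_{22})=E=v(x)-w(y),
\]
and then $R=u^+(x+y)+u^-(x-y)+v(x)+w(y)$ up to a constant. Equation
\eqref{eq:2} becomes
\begin{equation}\label{eq:K}
 \M_vD=\M_wD,\qquad\text{that is,}\qquad
 D\Delta E+3\nabla D\cdot\nabla E+E\Delta D=0 .
\end{equation}
The substitution $(x,y)\mapsto(x+y,x-y)$ exchanges the roles of $D$ and $E$.
This is the {\it duality\/} of \cite{OO} and \cite{O2}. A {\it standard
transform\/} of a potential is obtained by signed permutations, translations
and a scaling of its variables, by adding a constant and, for two variables,
by the duality.

In the following list (cf.~\cite{O2}, \cite{O3}), $\sp{\ }$ denotes an
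arbitrary linear combination of functions of $t$, and $\wp_j=\wp(t+\omega_j)$,
where $\omega_0=0$ and $\omega_1,\omega_2,\omega_3$ are the half periods.

With $u^+=u^-$ and $v=w$, the pair $(u^+;v)$ is
\begin{gather*}
 (\sp{\wp_0};\ \sp{\wp_0,\wp_1,\wp_2,\wp_3}),\tag{Ellip-$B_2$}\\
 (\sp{\wp_0,\wp_1};\ \sp{\wp_0+\wp_1,\wp_2+\wp_3}),\tag{Ellip-$B_2$-S}\\
 (\sp{\sh t};\ \sp{\sh t,\sh2t,\cosh2t,\cosh4t}),\tag{Trig-$B_2$}\\
 (\sp{\sh t,\sh2t};\ \sp{\sh2t,\cosh4t}),\tag{Trig-$B_2$-S}\\
 (\sp{t^{-2}};\ \sp{t^{-2},t^2,t^4,t^6}).\tag{Rat-$B_2$}
\end{gather*}
With $u^+=u^-$, the triple $(u^+;v,w)$ is
\begin{gather*}
 (\sp{\cosh2t};\ \sp{\sh t,\sh2t},\ \sp{\sh t,\sh2t}),\tag{Toda-$D_2^{(1)}$-bry}\\
 (\sp{\cosh t,\cosh2t};\ \sp{\sh t},\ \sp{\sh t}),\tag{Toda-$D_2^{(1)}$-S-bry}\\
 (\sp{e^{-2t}};\ \sp{e^{2t},e^{4t}},\ \sp{\sh t,\sh2t}),\tag{Toda-$B_2^{(1)}$-bry}\\
 (\sp{e^{-t},e^{-2t}};\ \sp{e^{2t}},\ \sp{\sh t}),\tag{Toda-$B_2^{(1)}$-S-bry}\\
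 (\sp{t^2,t^4};\ \sp{t^{-2}},\ \sp{t^{-2}}).\tag{Rat-$D_2^{(1)}$-S-bry}
\end{gather*}
With $u^+=0$ and $v=w$, the pair $(u^-;v)$ is
\begin{gather*}
 (\sp{\sh t};\ \sp{e^{2t},e^{-2t},e^{4t},e^{-4t}}),\tag{Trig-$A_1$-bry}\\
 (\sp{\sh t,\sh2t};\ \sp{e^{4t},e^{-4t}}),\tag{Trig-$A_1$-S-bry}\\
 (\sp{t^{-2}};\ \sp{t,t^2,t^3,t^4}).\tag{Rat-$A_1$-bry}
\end{gather*}
With $u^+=0$, the triple $(u^-;v,w)$ is
\begin{gather*}
 (\sp{e^{-t}};\ \sp{e^t,e^{2t}},\ \sp{e^{-t},e^{-2t}}),\tag{Toda-$C_2^{(1)}$}\\
 (\sp{e^{-t},e^{-2t}};\ \sp{e^{2t}},\ \sp{e^{-2t}}).\tag{Toda-$C_2^{(1)}$-S}
\end{gather*}

If $D=0$ or $E=0$, then $R$ is a direct sum of trivial potentials. Otherwise
no root is free, and Lemmas~\ref{lem:mero} and \ref{lem:pole} apply.

\begin{lem}\label{lem:W}
If $D\ne0$ and $E\ne0$, then each of $u^\pm$, $v$, $w$ is rational, rational
in some $e^{\lambda t}$, or elliptic.
\end{lem}
\begin{proof}
We use Koenigs' interpretation of \eqref{eq:K}. Put $H=\xi\eta/D$, where
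$\xi,\eta$ are conjugate to $x,y$. By \eqref{eq:K} there is a local function
$Z$ with $Z_y=2vD_x+v'D$ and $Z_x=2wD_y+w'D$. Then $I=v\xi^2+w\eta^2-ZH$
Poisson commutes with $H$. Let $I_0$ be the integral obtained in the same way
from $v=w=1$, and put $J=\{I_0,I\}$. At $(\xi,\eta)=(1,0)$ we have
$(H,I_0,I,J)=(0,1,v,2v')$.

The integrals of $H$ which are forms of degree $d$ in $(\xi,\eta)$ span a
space of dimension at most $\binom{d+2}2$. Indeed, at a point where $D\ne0$,
the lowest Taylor term of such an integral commutes with $\xi\eta$, so it is a
polynomial in $\xi$, $\eta$ and $x\xi-y\eta$. The number of monomials of
degree $d$ in $H,I_0,I,J$ grows like $d^3$. So these satisfy a nonzero
weighted homogeneous relation $\Phi=0$, and we may assume that $\Phi$ is not
divisible by its first variable. Then $\Phi(0,1,v,2v')=0$ is a nontrivial
equation.

By the theorem of Briot and Bouquet (see the introduction of \cite{ELN}), a
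meromorphic function on $\C$ satisfying a nontrivial polynomial equation in
$v$ and $v'$ with constant coefficients belongs to one of the three classes.
The other functions are treated by symmetry and duality.
\end{proof}

\begin{thm}\label{thm:B2}
Let $n=2$ and let $(R,a)$ be a solution. Then $R$ is a direct sum of trivial
potentials or a standard transform of a potential in the above list.
\end{thm}
\begin{proof}
Let $D\ne0$ and $E\ne0$. We use the following facts, together with their
images under $W$ and the duality. The first is Lemma~\ref{lem:pole}. The other
two hold when $u^\pm$ are not elliptic, and they follow from
Lemma~\ref{lem:grow} because $\M_wD=O(|D|)$ as $x\to\infty$.

(P) If $w$ has a pole at $t_0$, then $w$ is even about $t_0$ and
$u^+(t+t_0)=u^-(t-t_0)$.

(G1) If $v$ grows like $e^{\mu x}$ on a ray, then $D$ decays there like
$e^{-\mu x}$ or $e^{-\mu x/2}$.

(G2) If $v$ is rational and grows like $x^j$ with $j\ge3$, then $D$ decays
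like $x^{-j/2}$ or $x^{1-j}$.

{\bf Case 1}: Both $D$ and $E$ have poles.\newline
By (P) we may assume that $u^+=u^-=u$ and $v=w$, and that both functions are
even with a pole at $0$. Let $\Gamma_u,\Gamma_v$ be their period groups and
$\Pi_u,\Pi_v$ their sets of poles. Again by (P),
\[
 \Gamma_u\subset\Pi_u\subset\Gamma_v\subset\Pi_v\subset\tfrac12\Gamma_u .
\]
If $\Gamma_u$ has rank two, the functions are determined up to constants by
their principal parts. According as $[\Gamma_v:\Gamma_u]$ is $1$, $2$ or $4$,
we get (Ellip-$B_2$), (Ellip-$B_2$-S) or the dual of (Ellip-$B_2$).

Let $\Gamma_u$ have rank one. By (G1) and the duality, we may assume that $u$
is bounded at infinity and $\Gamma_u=\pi i\Z$. Then $u=A\sh t+A'\cosh^{-2}t$
up to a constant, and $A+A'\ne0$ because $\pi i/2$ is not a period. So $D$
decays exactly like $e^{-2x}$, and $v=O(e^{4x})$ by (G1). If $A'=0$ we get
(Trig-$B_2$). Otherwise $\pi i/2$ is a period of $v$, and we get
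(Trig-$B_2$-S).

Let $\Gamma_u=0$, so that $u$ and $v$ are rational. If both are $O(t^2)$ at
infinity, then $R$ belongs to (Rat-$B_2$). Otherwise we may assume that $v$
grows like $t^j$ with $j\ge3$. By (G2), $u=At^{-2}$ up to a constant and
$j\le6$. This is again (Rat-$B_2$).

In the remaining cases we may assume by the duality that $u^\pm$ are entire.
If $v$ or $w$ has two poles differing by $\omega$, then by (P) the functions
$u^\pm$ are nonconstant and have the period $2\omega$. So all four functions
are tame.

{\bf Case 2}: $u^\pm$ are polynomials.\newline
Then $v$ and $w$ have at most one pole each. By (G1) and (G2) they are
rational and $O(t^2)$.

Suppose that one of $u^\pm$, say $u^+$, has degree $j\ge3$. By (G2), $E$
decays in the direction $(1,1)$. Using (P), we may assume that
$E=Ax^{-2}-A'y^{-2}$ with $A'\ne0$, that $u^+=u^-$, and that $u^+$ is even if
$A\ne0$. Moreover (G2) gives $j\le4$ if $A\ne A'$, and $j\le6$ if $A=A'$. We
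get the dual of (Rat-$A_1$-bry) if $A=0$, the dual of (Rat-$B_2$) if $A=A'$,
and (Rat-$D_2^{(1)}$-S-bry) otherwise.

Suppose that $u^\pm$ have degree at most two. If $v$ or $w$ has a pole, then
$\p_x\p_yR=0$ by (P). Otherwise let $\gamma^\pm,\gamma_1,\gamma_2$ be the
coefficients of $t^2$ in $u^\pm,v,w$. The coefficients of $x^2$ and $y^2$ in
\eqref{eq:K} give
\begin{equation}\label{eq:qq}
 (\gamma^+-\gamma^-)(9\gamma_1-\gamma_2)=(\gamma^+-\gamma^-)(\gamma_1-9\gamma_2)=0 .
\end{equation}
So $\gamma^+=\gamma^-$ or $\gamma_1=\gamma_2=0$, and $R$ is a direct sum of
trivial potentials.

From now on we may assume that $u^+$ grows like $e^{\mu t}$ on a ray. By (G1),
$E=O(e^{-\mu x})$ in the direction $(1,1)$. Differentiating in $x$ and $y$,
and adding one constant to both $v$ and $w$, we get
\begin{equation}\label{eq:dec}
 v(t),\ w(t)=O(e^{-\mu t})\quad\text{on this ray.}
\end{equation}

{\bf Case 3}: $E$ has a pole.\newline
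We may assume that $w$ has a pole at $0$ and that $u^+=u^-=\sum c_ke^{kt}$ has
the period group $2\pi i\Z$. We may also assume that $\mu$ is the largest
$|k|$ with $c_k\ne0$. The function $w$ is even and periodic. Its poles lie in
$\pi i\Z$ and are stable under the reflection in each of them, so they form a
group $l\pi i\Z$. Hence $w\in\sp{\sh(t/l),\sh(t/2l)}$. By \eqref{eq:dec},
\[
 \mu=1,\ w\in\sp{\sh t,\sh(t/2)}\qquad\text{or}\qquad \mu=2,\ w\in\sp{\sh t}.
\]
If $v=0$, we get the dual of (Trig-$A_1$-S-bry) or (Trig-$A_1$-bry). If $v$
has a pole, we move it to $0$. Then $u^+$ is even and the same alternative
holds for $v$, which gives (Toda-$D_2^{(1)}$-bry) or (Toda-$D_2^{(1)}$-S-bry).

Otherwise $v=\sum v_me^{-mt}$ is unbounded on the opposite ray, so $c_k=0$ for
$k<0$ by (G1). Now $\M_wD$ involves only the $e^{kx}$ with $k>0$, while
\[
 \M_vD=-2\textstyle\sum c_kv_m(2k-m)(k-m)e^{(k-m)x}\sinh ky .
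\]
By \eqref{eq:dec} these exponentials are bounded on our ray. Hence
$m\in\{k,2k\}$ whenever $k>0$ and $c_kv_m\ne0$. Since $c_1\ne0$, we get
(Toda-$B_2^{(1)}$-bry) or (Toda-$B_2^{(1)}$-S-bry).

{\bf Case 4}: $E$ is entire.\newline
By \eqref{eq:dec}, neither $v$ nor $w$ is a nonconstant polynomial, and one of
them grows exponentially on the opposite ray. By (G1), $u^-$ is not a
nonconstant polynomial either. Call a root {\it active\/} if its function is
unbounded on our ray. Some long root and some short root are active, and by
(G1) no two active roots form an angle of $\pi/4$. Up to $W$ and the duality,
the active roots are therefore among $e_1+e_2$, $-e_1$ and $-e_2$.

Thus $D=\sum c_ke^{k(x+y)}$, $v=\sum v_me^{-mt}$ and $w=\sum w_me^{-mt}$. Here
each $e^{kt}$ grows on the ray, and each $e^{(k-m)t}$ is bounded there by
\eqref{eq:dec}. Equation \eqref{eq:K} reads
\[
 \textstyle\sum c_k(2k-m)(k-m)\bigl(v_me^{(k-m)x+ky}-w_me^{kx+(k-m)y}\bigr)=0,
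\]
and these exponentials are distinct. So $m\in\{k,2k\}$ for all $k$ and $m$
which occur. This gives (Toda-$C_2^{(1)}$) or (Toda-$C_2^{(1)}$-S).
\end{proof}

\section{Type $B_n$ ($n\ge3$)}\label{sec:Bn}
We consider the following potentials in $m\ge3$ variables.

(Ellip-$B_m$), (Trig-$B_m$), (Rat-$B_m$):
\[
 \sum_{i<j}\bigl(u(x_i+x_j)+u(x_i-x_j)\bigr)+\sum_kv(x_k),
\]
with $(u;v)$ as in (Ellip-$B_2$), (Trig-$B_2$), (Rat-$B_2$), respectively.

(Ellip-$A_{m-1}$), (Trig-$A_{m-1}$-bry), (Rat-$A_{m-1}$-bry):
\[
 \sum_{i<j}u(x_i-x_j)+\sum_kv(x_k),
\]
with $(u;v)=(\sp{\wp};0)$ or as in (Trig-$A_1$-bry), (Rat-$A_1$-bry),
respectively.

(Toda-$A_{m-1}^{(1)}$):
\[
 C\sum_{i<m}e^{x_i-x_{i+1}}+Ce^{x_m-x_1}.
\]

(Toda-$C_m^{(1)}$), (Toda-$B_m^{(1)}$-bry), (Toda-$D_m^{(1)}$-bry):
\[
 C\sum_{i<m}e^{x_i-x_{i+1}}+V_1(-x_1,-x_2)+V_2(x_m,x_{m-1}),
\]
where each $V_\nu(t,s)$ has the form $\sp{e^t,e^{2t}}$ or
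$Ce^{t+s}+\sp{\sh t,\sh(t/2)}$.

We call a potential {\it classical\/} if it is a sum of functions of disjoint
sets of variables, each of which is trivial or a standard transform of a
potential listed here or in \S\ref{sec:B2}.

\begin{thm}\label{thm:main}
Suppose that $P$ commutes with a differential operator whose principal symbol
is $\sum\xi_j^4$. Then there is a set $J\subset\{1,\dots,n\}$, possibly empty,
such that after a translation
\begin{equation}\label{eq:main}
 R=R'+R^0,\qquad
 R^0=\sum_{\alpha\in\Phi\cap\Sigma^+}\frac{c_\alpha}{(\alpha\cdot x)^2}+q(x_J).
\end{equation}
Here $R'$ is a classical potential in the variables outside $J$, $\Phi$ is a
root subsystem of $\Sigma$ in the variables $x_J$, $q$ is a polynomial of
degree at most two, and $R^0$ is invariant under the Weyl group of $\Phi$. In
particular $R-q$ is classical.
\end{thm}
\begin{proof}
The last assertion follows from the rest. Indeed, the long roots of $\Phi$
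divide $J$ into connected sets, and on each of them $R^0-q$ is trivial or
belongs to a rational family of type $A$ or $B$.

The conclusion is not affected by changing a trivial direct summand. So by
Lemma~\ref{lem:split}~i) we may delete a non-polynomial $u_\alpha$ with
$\alpha$ free. This does not change $b^\beta$ for $\beta\perp\alpha$, and
$u_\beta$ is a polynomial for the other $\beta\ne\pm\alpha$. Hence we may
assume the hypothesis of Lemma~\ref{lem:mero}.

Join $i$ and $j$ if $u_{e_i-e_j}$ or $u_{e_i+e_j}$ is not a polynomial. Let
$I=\{1,\dots,m\}$ be a connected component of this graph. Call $I$
{\it rational\/} if $u_\alpha$ is rational for all roots $\alpha$ in the
variables $x_I$. In Cases 1--3 we show that a component which is not rational
gives a classical direct summand and satisfies the hypotheses of
Lemma~\ref{lem:split}~ii).

{\bf Case 1}: $m\le2$.\newline
If at most one of the functions of $I$ is non-rational, then $I$ is rational
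by Lemma~\ref{lem:mero}. Otherwise $m=2$ and there are two independent roots
$\alpha$ with non-rational $u_\alpha$. Let $l\notin I$, and fix the variables
outside $I$. The component $b_l$ of $b^\alpha$ along $e_l$ is a polynomial.
The corresponding component of \eqref{eq:key0} is linear in the four functions
of $I$, with polynomial coefficients. By Remark~\ref{rem:sep},
$\M_{u_\alpha}b_l$ is a polynomial. If $b_l\ne0$, then \eqref{eq:quad} would
make $u_\alpha$ rational. So $a_{1l}=a_{2l}=0$, and Theorem~\ref{thm:B2}
applies to $I$.

Let $m\ge3$, and let $\Delta$ be the set of long roots on $I$ with
non-polynomial $u_\alpha$. It is connected under non-orthogonality. So the same
alternative of Proposition~\ref{prop:A2} holds for all of $\Delta$.

{\bf Case 2}: $m\ge3$ and the $u_\alpha$ with $\alpha\in\Delta$ have
poles.\newline
By Lemma~\ref{lem:pole}, $\Delta$ is a root system, which we may take to be
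the standard $A_{m-1}$ or $D_m$. Translate so that the functions of its simple
roots have a pole at $0$. Modulo polynomials, the $u_\alpha$ with
$\alpha\in\Delta$ are then equal to one function $u$, and the $v_i$ with
$i\in I$ are equal to one function $v$.

If $\omega$ is a pole of $u$, a product of two reflections shows that $(R,a)$
is invariant under the translations by $\omega\alpha$, $\alpha\in\Delta$. So
the poles of $u$ form a group $\Gamma$, and we may take $u=A\wp_\Gamma$. If
$\Gamma=0$, then $I$ is rational by Lemma~\ref{lem:mero}. Let $\Gamma\ne0$.

A pole of $v$ at $t_0$ gives a reflection taking the hyperplane $x_1=x_2$ to
$x_1+x_2=2t_0$. So $v$ is entire in type $A$, and its poles lie in
$\frac12\Gamma$ in type $D$. For $\omega\in\Gamma$, the difference
$v(t+\omega)-v(t)$ is a polynomial, and $v$ has no residues. Subtracting a
polynomial, we may therefore assume that $v$ is $\Gamma$-periodic. In type $D$
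it is then even.

Now collect all polynomial terms of $(R,a)$ into a pair $(p,K)$. This pair
satisfies \eqref{eq:1} and is invariant under the above reflections and
translations. Being polynomial, it is invariant under translation by all of
$V=\operatorname{span}\Delta$. So \eqref{eq:1} gives $\sum\xi_i^3\p_ip=0$ for
$\xi\in V$. Since $m\ge3$, it follows that $p$ is independent of $x_I$.
Moreover, for $l\notin I$ the entry $K_{il}$ is independent of $i\in I$, and it
vanishes in type $D$.

If $\Gamma$ has rank two, we obtain (Ellip-$A_{m-1}$) or (Ellip-$B_m$). Let
$\Gamma=\pi i\Z$. By \eqref{eq:quad}, $v$ has at most exponential growth at
the ends of a period strip, so it is rational in $e^{2t}$. The coefficients of
$\L$ for the root $e_1$ have polynomial growth. If $v$ is unbounded at an end,
then $b^{e_1}=(a_{1j})_{j\ne1}$ decays exponentially there by
Lemma~\ref{lem:grow}~i). In that case $K_{1l}=0$ for $l\notin I$, and
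$b^{e_1}$ decays exactly like $e^{\mp2x_1}$, so $v=O(e^{\pm4t})$. This gives
(Trig-$A_{m-1}$-bry) or (Trig-$B_m$).

In every case, either $a_{il}=0$ for $i\in I$ and $l\notin I$, or $a_{il}$ is
independent of $i\in I$ and $\sum_{i\in I}\p_iR=0$. So
Lemma~\ref{lem:split}~ii) applies.

{\bf Case 3}: $m\ge3$ and the $u_\alpha$ with $\alpha\in\Delta$ are
entire.\newline
After a scaling, $\Delta=S\cup(-S)$ and we may take $u_\alpha=\pi_\alpha(t)e^t$
for $\alpha\in S$, with nonzero polynomials $\pi_\alpha$. No two roots of $S$
form an acute angle. Two roots with exactly one common index thus have opposite
signs there. So the graph on $I$ is a path or a cycle, and only an end edge of
a path can carry two roots. Up to $W$ (cf.~\cite[\S4]{O2}),
\[
 S=\{e_i-e_{i+1};\ i<m\}\cup S',\qquad
 S'=\{e_m-e_1\}\ \text{ or }\ S'\subset\{-e_1-e_2,\ e_{m-1}+e_m\}.
\]
Call $1$ a {\it double end\/} if $-e_1-e_2\in S$, and $m$ a double end if
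$e_{m-1}+e_m\in S$. Let $(p,K)$ again denote the polynomial terms of $(R,a)$.

Each $v_i$ is tame by Lemma~\ref{lem:mero}. Let $i$ not be a double end, and
let $j$ be a neighbor of $i$. As the other variables vary, the functions
$x_i\mapsto a_{ij}$ span a space containing $e^{x_i}$ or $e^{-x_i}$. By
\eqref{eq:key}, $\M_{v_i}e^{\pm x_i}$ is an exponential polynomial for that
sign, and hence so is $v_i$.

We now take rays close to the positive real axis. Let $\alpha\in S$ form an
acute angle with $\pm e_i$. Then $v_i(\pm t)=O(t^Ce^t)$. Otherwise
Lemma~\ref{lem:grow}~i) would make $b^{e_i}$ decay, although it contains
$u_\alpha$. So on $x=x^0+t\alpha$ the coefficients of $\L$ are $O(t^Ce^t)$,
while $u_\alpha$ grows at least like $e^{2t}$. By Lemma~\ref{lem:grow}~i),
\begin{equation}\label{eq:bdec}
 b^\alpha\ \text{ decays exponentially in the direction }\alpha
 \qquad(\alpha\in S).
\end{equation}
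The vector $b^\alpha$ contains $\pi_\beta e^{\beta\cdot x}$ for some
$\beta\in S$ with $\alpha\cdot\beta=-1$, and this term cannot cancel. So in
that lemma $\nu=-\mu/2$ and $k\ge0$, which shows that $\pi_\alpha$ is
constant. After a translation all the $\pi_\alpha$ are equal.

Up to constant factors, the components of $b^\alpha$ for $\alpha=e_i-e_{i+1}$
are $a_{ii}-a_{i+1,i+1}$ and $a_{il}-a_{i+1,l}$ with $l\ne i,i+1$. Hence
\eqref{eq:bdec} shows that $v_i$ is a polynomial plus an exponentially small
term in each direction $\pm e_i$ acute with a root of $S$. Moving polynomials
into $(p,K)$, we arrange that $v_i\to0$ at $+\infty$ for $i<m$, and that
$v_m\to0$ at $-\infty$. Then $v_i=0$ for $1<i<m$, and for all $i$ if the graph
is a cycle. Now \eqref{eq:bdec} gives
\[
 K_{ii}=k_0,\qquad K_{ij}=k',\qquad K_{il}=k_l\qquad(i\ne j\in I,\ l\notin I),
\]
with polynomials independent of the choice of $i$ and $j$. By \eqref{eq:comp},
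$\p_jk_0=-2\p_ik'$ for all $i\ne j$ in $I$. So the $\p_ik'$ are equal, and
they vanish by the last equation of \eqref{eq:comp}. Hence $k_0$ and $p$ are
independent of $x_I$.

If there is no double end and $v_1=v_m=0$, we have a listed potential with
$\sum_{i\in I}\p_iR=0$, and we are done. Otherwise $k'=0$ and all $k_l=0$. For
a double end this follows from \eqref{eq:bdec} for the additional root. If,
say, $1$ is not a double end and $v_1\ne0$, then $v_1$ grows exponentially at
$-\infty$, where the coefficients of $\L$ have polynomial growth. So
$b^{e_1}$ decays there, which gives the same conclusion.

Now the $\Theta$ on $I$ vanish and $(p,K)$ does not contribute to the
coefficient of $dx_1\wedge dx_2$ in \eqref{eq:exp}. Hence $\M_{v_1}D_{12}=0$.
As a function of $x_1$, $D_{12}$ is a multiple of $\phi=e^{x_1}$, or of
$\phi=\sinh x_1$ at a double end. By \eqref{eq:M},
$v_1\in\sp{\phi^{-2},\ \phi^{-2}\!\int\phi}$. This space is
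$\sp{e^{-t},e^{-2t}}$ or $\sp{\sh t,\sh(t/2)}$, respectively. The end $m$ is
treated in the same way, and we get the remaining Toda potentials.

{\bf Case 4}: All components are rational.\newline
By Lemma~\ref{lem:split}~ii) we are reduced to this case, and $(R,a)$ remains
invariant under the reflections in its polar hyperplanes. These hyperplanes
are finite in number, so the reflections generate a group without
translations. This group is finite and has a fixed point, which we take as the
origin. Then
\[
 (R,a)=\sum_{\alpha\in\Phi\cap\Sigma^+}c_\alpha(\alpha\cdot x)^{-2}(1,\sigma_\alpha)+(p,K)
\]
with $c_\alpha\ne0$ and polynomials $p$ and $K$, and everything is invariant
under the Weyl group $W_\Phi$. If $d=\deg p\le2$, we are done.

Let $d\ge3$. The part of $(p,K)$ of degree $d$ is a solution, and there is no
part of higher degree. Let $\Psi$ be the set given by Lemma~\ref{lem:hom}, with
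$\gamma_\alpha\ne0$. It is stable under $W_\Phi$ up to sign. If some
$\alpha\in\Psi$ is free, we delete $\gamma_\alpha(\alpha\cdot x)^d$ as at the
beginning of the proof. So assume that none is free.

For $\alpha\in\Psi$, let $b^*$ be the homogeneous part of $b^\alpha$ of highest
degree. The highest part of \eqref{eq:key} is an equation for $b^*$ in which
$u$ is a multiple of $y^d$. Since $\Psi$ is orthogonal, the coefficients of
$\L$ in it are independent of $y$. By Lemma~\ref{lem:grow}~ii), $b^*$ decays
like $y^{-d/2}$ or $y^{1-d}$. So $b^\alpha$ has no polynomial part, which
means that $K\alpha$ is a multiple of $\alpha$. As $b^\alpha\ne0$, some
$\beta\in\Phi\setminus\{\pm\alpha\}$ is not orthogonal to $\alpha$.

Suppose $\alpha=e_1-e_2$. Since $\Psi$ is orthogonal and $W_\Phi$-stable, every
such $\beta$ is short, and $e_1+e_2\in\pm\Psi$. Hence $a_{1l}=a_{2l}=0$ for
$l>2$, and Theorem~\ref{thm:B2} applies to $\{1,2\}$.

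Suppose $\alpha=e_1$. Let $I$ be the set of indices connected to $1$ by long
roots of $\Phi$, and put $m=|I|$. Then $e_i\in\pm\Psi$ for $i\in I$. So $I$
splits off and $K$ is diagonal on $I$. If $m=2$, Theorem~\ref{thm:B2} applies.
If $m\ge3$, then after changes of sign the part of $p$ on $I$ is
$\sum v(x_i)$. In type $A$, $b^\alpha$ decays like $y^{-2}$, so $d\le4$. In
type $D$, it decays like $y^{-3}$, so $d\le6$, and $v$ is even. These are
(Rat-$A_{m-1}$-bry) and (Rat-$B_m$).

We repeat the argument with the remaining variables until $\deg p\le2$.
\end{proof}

\begin{rem}
i) If $R$ is periodic in each variable, then $R^0$ is constant. Thus
Theorem~\ref{thm:main} contains the classification in \cite{O2}.

ii) The invariance of $q$ shows that, in suitable orthogonal coordinates,
$R^0$ is a direct sum of rational Calogero-Moser potentials with isotropic
harmonic terms and one polynomial of degree at most two.
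\end{rem}

\begin{exmp}\label{ex}
For $n\ge3$ and $c\ne0$, put
\[
 R=-\sum_{i<j}\frac{2c^2}{(x_i-x_j)^2}-\sum_jx_j^2-\frac8n\Bigl(\sum_jx_j\Bigr)^2 .
\]
Its poles leave only (Rat-$A_{n-1}$-bry) as a classical candidate, and the
constant term of $\p_1\p_2R$ excludes it. Nevertheless $P$ commutes with an
operator with principal symbol $F$.

To see this, let $L$ and $X$ be the traceless parts of the matrices
$\bigl(\delta_{jk}\xi_j+(1-\delta_{jk})c/(x_j-x_k)\bigr)$ and $\diag(x)$. Put
$s=\sum x_j/\sqrt n$ and $\rho=\sum\xi_j/\sqrt n$. Then
\[
 \xi\cdot\xi+R=\tr(L^2-X^2)+(\rho^2-9s^2).
\]
By the Lax equations of the Calogero system (cf.~\cite{OP}), the Hamiltonian
flow acts on $L\pm X$ by a common conjugation and multiplication by
$e^{\pm2t}$. It multiplies $\rho-3s$ by $e^{-6t}$. So
\[
 \tr\bigl((L+X)(L-X)\bigr)^2,\qquad(\rho-3s)\tr(L+X)^3,\qquad
 \tr(L^2-X^2),\qquad\rho^2-9s^2
\]
are integrals. With $\eta_j=\xi_j-\rho/\sqrt n$, their leading terms are
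$\sum\eta_j^4$, $\rho\sum\eta_j^3$, $\sum\eta_j^2$ and $\rho^2$. Hence some
polynomial in them has the leading term $F$. Its even part in $\xi$ is also an
integral, and Lemma~\ref{lem:eq} applies.
\end{exmp}

\section{Completely integrable systems}\label{sec:CI}
\begin{thm}\label{thm:CI}
Let $P$ be completely integrable of type $B_n$. If $n=2$, or if the $P_k$
satisfy \eqref{eq:sa}, then $R$ is classical.
\end{thm}
\begin{proof}
For $n=2$ this is Theorem~\ref{thm:B2}. Assume \eqref{eq:sa}, and note that
$P-P_1$ is constant. A $W$-invariant form $\phi$ of degree $d$ is a polynomial
in the $p_k=\sum\xi_j^{2k}$. The same polynomial in the $P_k$ has the symbol
$\phi+a_\phi+\cdots$, where $a_\phi$ has degree $d-2$ in $\xi$ and there is no
term of degree $d-1$. Define the vector $\theta(x,\xi)$ by
$\theta\cdot\nabla p_k=a_{p_k}$ for $k=1,\dots,n$. Then
$a_\phi=\theta\cdot\nabla\phi$ for every $\phi$.

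{\bf Step 1}: The form of $a_\phi$.\newline
The vector $\theta$ is homogeneous of degree $-1$ in $\xi$. The Jacobian of the
$p_k$ is a multiple of $\prod_{\alpha\in\Sigma^+}\alpha\cdot\xi$. So $\theta$
has at most simple poles along the hyperplanes $\alpha\cdot\xi=0$, with
residues parallel to $\alpha$. The leading terms of $[P_k,P_l]=0$ give
$\p_i\theta_j=\p_j\theta_i$. Hence the tensor $(\p_i\p_j\theta_k)$ is
symmetric, and its residues are multiples of $\alpha^{\otimes3}$.

The tensors $\alpha^{\otimes3}$ with $\alpha\in\Sigma^+$ are linearly
independent. Completing them to a basis and using the homogeneity, we get
\[
 (\p_i\p_j\theta_k)=\sum_{\alpha\in\Sigma^+}f_\alpha(x)\,
 \frac{\alpha^{\otimes3}}{\alpha\cdot\xi}.
\]
The symmetry of the next derivative shows that $f_\alpha$ is a function of
$\alpha\cdot x$. Therefore
\begin{equation}\label{eq:aphi}
 a_\phi=\sum_{\alpha\in\Sigma^+}u_\alpha(\alpha\cdot x)\,
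 \frac{\alpha\cdot\nabla\phi}{2\alpha\cdot\xi}+(\text{affine in }x),
\end{equation}
with functions $u_\alpha$ independent of $\phi$. Taking $\phi=p_1$ and $p_2$,
we see that \eqref{eq:form} holds with $C_{ijk}=0$ and affine $K$.

Write $R$ as in \eqref{eq:main}. The third derivatives of $R$ determine the
$u_\alpha'''$. So $u_\alpha=c_\alpha t^{-2}+\gamma_\alpha t^2+(\text{affine})$
for every root $\alpha$ involving an index of $J$, where $c_\alpha=0$ for
$\alpha\notin\Phi$. Below we fix the variables outside $J$, and degrees refer
to $x_J$.

{\bf Step 2}: In a subsystem of type $A_2$ with at least two indices in $J$,
at most one of the three $\gamma_\alpha$ is nonzero.\newline
We may assume that the subsystem contains $e_1-e_2$ and $e_2-e_3$. Put
$\xi^0=e_1+e_2+e_3$, $\rho=(\xi_1+\xi_2+\xi_3)/3$ and $\eta_i=\xi_i-\rho$ for
$i\le3$. For large even $d$ there are invariant forms of degree $d$ with
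\[
 \phi=\rho^{d-2}\textstyle\sum\eta_i^2+O(|\xi-\xi^0|^4),\qquad
 \psi=\rho^{d-3}\textstyle\sum\eta_i^3+O(|\xi-\xi^0|^4).
\]
They are obtained by interpolating on the $W$-orbit of the line $\C\xi^0$ and
averaging.

Consider the part of degree $2d-5$ in $\xi$ of the commutator of the two
corresponding operators. It consists of Poisson brackets with $\phi$ or
$\psi$, the bracket $\{a_\phi,a_\psi\}$, and terms linear in the third
$x$-derivatives of $a_\phi$ and $a_\psi$. The brackets with $\phi$ or $\psi$
vanish at $\xi^0$, because $\nabla\phi=\nabla\psi=0$ there.

Let $f,g,h$ be the quadratic terms of the three functions of the subsystem.
The terms $\gamma_\alpha t^2$ contribute to \eqref{eq:aphi} as follows:
\[
 a_\phi=f+g+h+O(|\xi-\xi^0|),\qquad
 a_\psi=-\tfrac32(f\eta_3+g\eta_1+h\eta_2)+O(|\xi-\xi^0|^2).
\]
The bracket of these contributions at $\xi^0$ is $\mp\frac32\Theta$, formed
from $f,g,h$. All the other terms have degree at most two in $x_J$. Since
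$\Theta$ is a cubic form in the differences of $x_1,x_2,x_3$, it must vanish.
At $z=0$ we have $\Theta=fg'-f'g$, so $f=0$ or $g=0$. The claim follows by
symmetry.

{\bf Step 3}: $R^0$ is classical.\newline
Suppose that $\p_i\p_jq\ne0$ for some $i\ne j$ in $J$, that is,
$\gamma_{e_i+e_j}\ne\gamma_{e_i-e_j}$. By Step~2, $\gamma_\alpha=0$ for every
other long root involving $i$ or $j$. The invariance of $q$ then shows that
the only roots of $\Phi$ involving $i$ or $j$ are among $\pm e_i\pm e_j$.

The part of degree two in the coefficient of $dx_i\wedge dx_j$ in
\eqref{eq:exp} is the equation \eqref{eq:K} for the quadratic terms. So
$\gamma_{e_i}=\gamma_{e_j}=0$ by \eqref{eq:qq}. Thus $x_i$ and $x_j$ carry a
trivial direct summand of $R^0$.

In the remaining variables $q$ has no mixed terms. The long roots of $\Phi$
divide these variables into connected sets. By the invariance, the summand of
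$R^0$ on each set is trivial, (Rat-$A_{m-1}$-bry) or (Rat-$B_m$).
\end{proof}

\begin{rem}
i) Conversely, the potentials in our lists are completely integrable by
\cite{O3}, where the integrals are obtained as limits of those of the
invariant elliptic systems.

ii) Condition \eqref{eq:sa} is used only to eliminate the mixed terms of $q$.
By Theorem~\ref{thm:main}, a counterexample to the conjecture in its full
generality would need both a potential \eqref{eq:main} in which $q$ has mixed
terms and an integral $P_k$ with terms of order $2k-1$. We have not excluded
this possibility.
\end{rem}

\begin{thebibliography}{KKM}
\bibitem[BB]{BB} H.~W.~Braden and J.~G.~B.~Byatt-Smith,
{\it On a functional differential equation of determinantal type},
Bull.\ London Math.\ Soc.\ {\bf31}(1999), 463--470.

\bibitem[BP]{BP} V.~M.~Buchstaber and A.~M.~Perelomov,
{\it On the functional equation related to the quantum three-body problem},
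AMS Transl.\ Ser.~2, {\bf175}(1996), 15--34.

\bibitem[ELN]{ELN} A.~Eremenko, L.~Liao and T.~W.~Ng,
{\it Meromorphic solutions of higher order Briot-Bouquet differential
equations}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ {\bf146}(2009), 197--206.

\bibitem[I]{I} V.~I.~Inozemtsev,
{\it Lax representation with spectral parameter on a torus for integrable
particle systems}, Lett.\ Math.\ Phys.\ {\bf17}(1989), 11--17.

\bibitem[KKM]{KKM} E.~G.~Kalnins, J.~M.~Kress and W.~Miller, Jr.,
{\it Second order superintegrable systems in conformally flat spaces.~II},
J.\ Math.\ Phys.\ {\bf46}(2005), 053510.

\bibitem[Ko]{Ko} G.~Koenigs,
{\it Sur les g\'eod\'esiques \`a int\'egrales quadratiques}, Note II in
G.~Darboux, Le\c cons sur la th\'eorie g\'en\'erale des surfaces, vol.~4,
Gauthier-Villars, 1896.

\bibitem[Oc]{Oc} H.~Ochiai,
{\it Commuting differential operators of rank two},
Indag.\ Math.\ (N.S.) {\bf7}(1996), 243--255.

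\bibitem[OO]{OO} H.~Ochiai and T.~Oshima,
{\it Commuting differential operators with $B_2$ symmetry},
Funkcial.\ Ekvac.\ {\bf46}(2003), 297--336.

\bibitem[OP]{OP} M.~A.~Olshanetsky and A.~M.~Perelomov,
{\it Classical integrable finite-dimensional systems related to Lie algebras},
Phys.\ Rep.\ {\bf71}(1981), 313--400.

\bibitem[O1]{O1} T.~Oshima,
{\it Completely integrable systems with a symmetry in coordinates},
Asian J.\ Math.\ {\bf2}(1998), 935--956.

\bibitem[O2]{O2} T.~Oshima,
{\it A class of completely integrable quantum systems associated with
classical root systems}, arXiv:math-ph/0502019.

\bibitem[O3]{O3} T.~Oshima,
{\it Completely integrable systems associated with classical root systems},
SIGMA {\bf3}(2007), 061, 50 pages.

\bibitem[OS]{OS} T.~Oshima and H.~Sekiguchi,
{\it Commuting families of differential operators invariant under the action
of a Weyl group}, J.\ Math.\ Sci.\ Univ.\ Tokyo {\bf2}(1995), 1--75.

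\bibitem[Ta]{Ta} K.~Taniguchi,
{\it On the symmetry of commuting differential operators with singularities
along hyperplanes}, Int.\ Math.\ Res.\ Not.\ (2004), no.~36, 1845--1867.

\bibitem[Wa]{Wa} S.~Wakida,
{\it Quantum integrable systems associated with classical Weyl groups},
master's thesis, University of Tokyo, 2004 (as reported in \cite{O2} and
\cite{O3}).
\end{thebibliography}
\end{document}
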